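# Branching-annihilating random walks in one dimension: Lifetime of the active state at finite rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the lifetime of a parity-conserving branching-annihilating random walk on a ring, with hopping, annihilation and branching rates $D$, $\lambda$ and $\alpha$. Its exponential growth rate in the system size was previously calculated for infinitely fast mixing. We keep all rates finite and take the thermodynamic limit first. If the smaller of $\alpha/\lambda$ and $(D-\lambda)/\lambda$ is bounded, we prove that the growth rate is given by an explicit self-dual formula, with a relative error that vanishes uniformly as $\alpha(D-\lambda)/\lambda^2\to\infty$. This includes arbitrarily weak branching. We also obtain the large-deviation function of the magnetization in the equivalent spin model.

## I. Introduction

A branching-annihilating random walk (BARW) is a lattice gas whose particles diffuse, produce offspring and annihilate in pairs. If the offspring come in pairs, simulations and field theory show a transition of a distinct universality class between an absorbing and an active phase [1,2]. A finite ring empties eventually in both phases. In the active phase the time $\tau$ needed for this is expected to grow exponentially with the size of the ring. The growth rate measures the cost of the cheapest fluctuation that destroys the active state.

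We consider Menyhárd's model [1], with transitions

$$
\begin{array}{cl}
AA\to\emptyset\emptyset &\text{at rate }\lambda,\\
\emptyset A\rightleftharpoons A\emptyset&\text{at rate }D/2,\\
\emptyset A\emptyset\rightleftharpoons AAA,\quad \emptyset AA\rightleftharpoons AA\emptyset&\text{at rate }\alpha/2 .
\end{array}\tag{1}
$$

The number of sites $L$ and the particle number are even, $D>\lambda>0$ and $\alpha>0$. The particles are the domain walls of spins $\sigma_x=\pm1$. A spin flips at rate $\lambda$ if both neighbours oppose it, and at rate $D/2$ if exactly one does. Neighbouring spins are exchanged at rate $\alpha/2$.

Mussawisade, Santos and Schütz [3] showed that the model is self-dual under exchange of $\alpha$ and $D-\lambda$. They calculated the lifetime for $D=\infty$, where the particle number performs a random walk, and conjectured exponential growth at finite $D$. Rigorous large-deviation theory for reaction-diffusion lattice gases uses mixing rates of order $L^2$ [4], so the ring contains only a bounded number of diffusion lengths.

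At fixed rates, survival is known for many rapidly stirred systems [5] and for some parity-conserving walks [6], but those arguments do not give the growth rate. For the contact process the rate is known to exist, without a formula for it [7]. Nor is it evident that the well-mixed value should persist. A long ring can be emptied by nucleation and front motion, which in WKB theory is the dominant route for some reactions [8].

Here we show that it does persist. Put

$$
\theta=\frac{\min(\alpha,D-\lambda)}{\lambda},\qquad u=\frac{\theta}{\theta+2},
$$
$$
V(m)=\frac{(1+um)\ln(1+um)+(1-um)\ln(1-um)}{2u}.\tag{2}
$$

**Result.** *For every $\Theta<\infty$ and $\varrho>0$ there is an $\Omega<\infty$ with the following property. If*

$$
\theta\le\Theta,\qquad \alpha(D-\lambda)\ge\Omega\lambda^2,\tag{3}
$$

*then, with the maximum taken over all non-empty initial states $\eta$,*

$$
\limsup_{L\to\infty}\ \max_\eta\Big|\frac1L\ln\langle\tau\rangle_\eta-V(1)\Big|\le\varrho\,V(1).\tag{4}
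$$

*Suppose also that $\alpha\ge D-\lambda$, and start from the antiferromagnetic state (the full lattice). Then for $L^2\le t_L=e^{o(L)}$ and $0\le\mu\le1$, the magnetization $\bar\sigma=L^{-1}\sum_x\sigma_x$ satisfies*

$$
\limsup_{L\to\infty}\Big|\frac1L\ln{\rm Prob}\big(|\bar\sigma(t_L)|\ge\mu\big)+V(\mu)\Big|\le\varrho\,V(1).\tag{5}
$$

In Sec. II we use duality to reduce the problem to fast spin exchange. In Sec. III we construct local test functions and estimate the generator on their exponentials, configuration by configuration. The errors are proportional to the space-time volume, and so are too large for a front that circles the ring. In Sec. IV we overcome this by using the test functions only along a contour, and derive (4) and (5). Sec. V contains final remarks.

## II. Duality and initial states

The model is linear modulo 2, and its duality [3] is an instance of cancellative duality [9]. We recall the argument. With $\sigma_x=(-1)^{v_x}$, the dynamics consists of the linear maps

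- $v_x\leftarrow v_{x\pm1}$, each at rate $\lambda/2$;
- $v_x\leftarrow v_{x-1}+v_x+v_{x+1}$, at rate $(D-\lambda)/2$;
- $v_x\leftrightarrow v_{x+1}$, at rate $\alpha/2$.

They act on spin configurations modulo global reversal, that is, on wall configurations. Let $G_t$ be their product up to time $t$. For a uniformly random initial state,

$$
{\rm Prob}(\tau\le t)=\langle 2^{-{\rm rank}\,G_t}\rangle .
$$

The transposed maps act on vectors with an even number of ones. They move a particle with annihilation, let it branch onto both neighbours, and exchange two occupation numbers, respectively. This is process (1) with $\alpha$ and $D-\lambda$ interchanged. Transposition preserves rank, so $\tau$ has the same law in both processes for the uniform initial state.

The initial state affects $\langle\tau\rangle$ only by powers of $L$. Linearity gives $\langle\tau\rangle_{\eta+\eta'}\le\langle\tau\rangle_\eta+\langle\tau\rangle_{\eta'}$. Let $\tau_2$ be the mean lifetime of two adjacent particles. Every state is a sum of at most $L$ such pairs, so $\langle\tau\rangle_\eta\le L\tau_2$.

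Conversely, a non-empty $\eta$ can jump to $\eta+{\rm pair}$ by a single spin flip. This is the first jump with probability at least ${\rm const}/L$. Hence

$$
\tau_2\le\langle\tau\rangle_\eta+\langle\tau\rangle_{\eta+{\rm pair}}\le {\rm const}\cdot L\,\langle\tau\rangle_\eta .
$$

It therefore suffices to prove (4) for one initial state and for $\alpha\ge D-\lambda$. We choose the time unit so that $D-\lambda=2$, and write

$$
\lambda=\frac{1-u}{u},\qquad D=\frac{1+u}{u},\qquad K=\frac\alpha2=\xi^2,\qquad \omega=u\xi .
$$

Condition (3) gives $u\le u_0=\Theta/(\Theta+2)<1$ and $\omega^2\ge\Omega/(\Theta+2)^2$. Thus $\omega$ is the large parameter.

Below, $C$ and $c$ are positive constants depending only on $u_0$, and subscripts indicate further dependence. Parameters are fixed in the order

$$
\varrho,\ \delta,\ A,\ \varepsilon,\ N,\ \omega,\ L .
$$

Of these, $\varrho,\delta,\varepsilon$ are small and the others large, each as required by the preceding ones. We write $o(u)$ for a term whose ratio to $u$ vanishes as $\omega\to\infty$, uniformly in $u$, in large $L$ and in the configuration.

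## III. Fluctuations for fast spin exchange

### A. Uniform fluctuations

The generator $\mathcal L$ is the sum of $K\mathcal S$, where $\mathcal S$ exchanges neighbours at unit rate, and of flips at rates

$$
c_x=\tfrac\lambda4(2-\sigma_{x-1}\sigma_x-\sigma_x\sigma_{x+1})+\tfrac12(1-\sigma_{x-1}\sigma_{x+1}).
$$

We write $\mathcal H(\Phi)=e^{-\Phi}\mathcal Le^{\Phi}$. The forward and backward differences are $\nabla$ and $\nabla^-$, and $\Delta=\nabla\nabla^-$. With $g_x=\sigma_x-\sigma_{x-1}\sigma_x\sigma_{x+1}$,

$$
c_x(e^{-2p\sigma_x}-1)=R_x(p)+\tfrac\lambda4\Delta\sigma_x\sinh2p,\tag{6}
$$
$$
R_x(p)=c_x(\cosh2p-1)-\tfrac12g_x\sinh2p .
$$

Since $|g_x|\le2c_x$, the function $R_x$ is convex. For $p=O(u)$ it is $O(u)$ and has a bounded derivative. Its mean in the product measure $\nu_m$ of magnetization $m$ is

$$
H(m,p)=\frac{1-m^2}{u}\,\sinh p\,(\sinh p-um\cosh p).\tag{7}
$$

The function (2) has $V'(m)={\rm artanh}(um)$ and solves $H(m,V')=0$. On $[-1,1]$ its first three derivatives are $O(u)$, and

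$$
\tfrac12um^2\le V\le Cum^2,\qquad V''\ge u,\qquad (1-m^2)V''\le u_0<1 .\tag{8}
$$

For $\frac12\le\beta\le1$ we have $|um-\tanh\beta V'|\ge(1-\beta)(1-u_0^2)u|m|$, and therefore

$$
H(m,\beta V'(m))\le-c(1-\beta)\,u\,m^2(1-m^2).\tag{9}
$$

### B. Slowly varying fluctuations

Let $\pi$ be the uniform averaging kernel on $[-N,N]$. Put $\ell=\varepsilon\xi$ and

$$
J=(1-\ell^2\Delta)^{-1}\pi,\qquad \zeta=\pi\sigma,\qquad m=J\sigma,\qquad s=\ell\nabla m .
$$

Kernels act by convolution and are periodized on the ring. The probability kernel $J$ is symmetric and decays exponentially on the scale $\ell$. It satisfies

$$
J\le C/\ell,\qquad|\nabla J|\le CJ/\ell,\qquad\ell^2\Delta J=J-\pi .
$$

In particular $|s|\le C$. Note that $1/\ell=u/(\varepsilon\omega)$ and $1/K$ are both $o(u)$.

We use weights $0<\chi\le1$ which, for some $B\ge A\xi$, obey

$$
\chi_{x+y}\le e^{2|y|/B}\chi_x,\qquad|\Delta\chi|\le C\chi/B^2 .\tag{10}
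$$

Two cases are needed.

- Case $(+)$: $\varphi=\beta V$ with $\frac12\le\beta\le1$, and $\kappa=u\varepsilon^{3/2}$.
- Case $(-)$: $\varphi''\le-u$, $\kappa=-u\varepsilon^{3/2}$ and $\chi\equiv1$. Here $\varphi$ and its first three derivatives are bounded by $C_\varrho u$, and the constants in this subsection may depend on $\varrho$.

We shall construct functions $f_x(\sigma)$, independent of $\chi$, with $|f_x-\varphi(m_x)|\le Cu\varepsilon^{3/2}$, such that in the respective cases

$$
\mathcal H\Big(\sum\chi f\Big)\le\sum\chi\Big[H(m,\varphi'(m))-cu\xi^2(\nabla m)^2+Cu(A^{-2}+\varepsilon^{1/2})\Big],\tag{11}
$$

$$
\mathcal H\Big(\sum f\Big)\ge\sum\Big[H(m,\varphi'(m))-Cu\varepsilon^{1/2}\Big].\tag{12}
$$

The construction is a pointwise version of the block replacements of hydrodynamic theory, using the perturbed test function idea [10]. We start from

$$
\Phi=\sum_x\chi_x\big[\varphi(m_x)+\kappa s_x^2\big].
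$$

*Drift due to exchanges.* An exchange across $(y,y+1)$ changes $m_x$ by at most $CJ(x-y)/\ell$, and $s_x$ by at most $2|J-\pi|(x-y)/\ell$. Since $\mathcal Sm=\Delta m$ and $\mathcal Ss=\Delta s$, Taylor's formula gives

$$
\mathcal S\varphi(m)=\Delta\varphi(m)-\tfrac12\varphi''(m)\big[(\nabla m)^2+(\nabla^-m)^2\big]+O(u\ell^{-3}),
$$
$$
\mathcal Ss^2=\Delta s^2-(\nabla s)^2-(\nabla^-s)^2+O(N^{-1}\ell^{-2}).
$$

Now use $\nabla^-s=(m-\zeta)/\ell$ and $K=\ell^2/\varepsilon^2$, and move the Laplacians onto $\chi$. This yields

$$
K\mathcal S\Phi=-\varepsilon^{-2}\sum\chi\big[\varphi''(m)s^2+2\kappa(\zeta-m)^2\big]+\big[O(uA^{-2})+O(C_\varepsilon u/N)+o(u)\big]\sum\chi .\tag{13}
$$

The term in $A^{-2}$ is absent if $\chi\equiv1$.

*The remaining terms.* Treating the spins as real variables, let $p_y=\partial\Phi/\partial\sigma_y$. Then

$$
p=J(\chi\varphi'(m))-2\kappa\ell\nabla^-J(\chi s),\qquad
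\ell\nabla p=\ell\nabla J(\chi\varphi'(m))+2\kappa(\pi-J)(\chi s).
$$

For $\chi\equiv1$ these reduce to

$$
P=J\varphi'(m)+2\kappa(\pi-J)m,\qquad P'=J(\ell\nabla\varphi'(m))+2\kappa(\pi-J)s,\tag{14}
$$

both of which are $O(u)$. The kernels in $p$ and $\ell\nabla p$ are bounded by $C(J+\pi)$. Hence (10) gives

$$
p=\chi P+O(u\chi\varepsilon/A),\qquad\ell\nabla p=\chi P'+O(u\chi\varepsilon/A).
$$

A flip at $y$ has rate $O(1/u)$ and changes $\Phi$ by $-2\sigma_yp_y+O(u\chi_y/\ell)$. We apply (6), whose last term contributes $O(\sum\chi/\ell)$ after summation by parts. An exchange changes $\Phi$ by $(\sigma_y-\sigma_{y+1})\nabla p_y+O(u\chi_y/\ell^2)$, and here we expand the exponential to second order. Altogether,

$$
\mathcal H(\Phi)=K\mathcal S\Phi+\sum_y\Big[\varepsilon^{-2}(\ell\nabla p_y)^2(1-\sigma_y\sigma_{y+1})+R_y(p_y)\Big]+o(u)\sum\chi .\tag{15}
$$

Fix $\gamma>0$ with $(1+\gamma)^2u_0<1$. In case $(+)$ set

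$$
W_y=(1+\gamma)\varepsilon^{-2}P_y'^{\,2}(1-\sigma_y\sigma_{y+1})+R_y(P_y).
$$

Convexity gives $R_y(\chi_y P_y)\le\chi_y R_y(P_y)$. So the bracket in (15) is at most $\chi_y[W_y+Cu(A^{-2}+\varepsilon)]$. In case $(-)$ the bracket is at least $W_y=R_y(P_y)$.

*Local equilibrium.* For non-empty $X\subset\{-1,0,1\}$ put $\sigma_X=\prod_{x\in X}\sigma_x$. There is a function $h_X$ of finitely many spins such that

$$
\big|\sigma_X-\zeta_0^{|X|}+\mathcal Sh_X\big|\le4/N .\tag{16}
$$

To see this, work on $\mathbb Z$. The function $F=\sigma_X-\zeta_0^{|X|}$ has $|\nu_m(F)|\le3/N$ for all $m$. Every invariant measure of $\mathcal S$ is a mixture of the $\nu_m$ [11, Theorem VIII.1.44], and limit points of time-averaged laws are invariant. Hence $F_t=t^{-1}\int_0^te^{t'\mathcal S}F\,dt'$ has supremum norm less than $4/N$ for large $t$.

The function $h=\int_0^t(1-t'/t)e^{t'\mathcal S}F\,dt'$ solves $F+\mathcal Sh=F_t$. It may be replaced by a local function, since these form a core [11, Theorem I.3.9]. Then (16) also holds on large rings.

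Expand $W_y=\sum_XF_{X,y}\,\sigma_{y+X}$, keeping $P_y$ and $P'_y$ in the coefficients. These coefficients are $O(C_\varepsilon u)$ and are $C_\varepsilon$-Lipschitz in $(P_y,P'_y)$. With $h_{X,y}$ the translate of $h_X$, define

$$
f_y=\varphi(m_y)+\kappa s_y^2+K^{-1}\sum_{X\ne\emptyset}F_{X,y}h_{X,y}.
$$

The last term is $o(u)$. Call its $\chi$-weighted sum $\Psi$. In the rest of this paragraph and the next, $O(\cdot)$ may depend on $\varepsilon$ and $N$. By (14), a flip at $z$ changes $P_y$ and $P'_y$ by $O(u\bar J(y-z))$, where $\bar J=(J+\pi)*(J+\pi)$. An exchange changes them by $O(u\bar J(y-z)/\ell)$. Consequently any move at $z$ changes $\Psi$ by $O(u\chi_z/K)$, and

$$
K\mathcal S\Psi=\sum_{y,X}\chi_yF_{X,y}\,\mathcal Sh_{X,y}+O(u/\ell)\sum\chi .
$$

Flips contribute $O(1/K)\sum\chi$ to $\mathcal H(\Phi+\Psi)-\mathcal H(\Phi)$. Exchanges contribute $K\mathcal S\Psi+O(u^2/\ell+u^2/K)\sum\chi$.

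By (16), adding $\Psi$ thus replaces each $\sigma_{y+X}$ in $W_y$ by $\zeta_y^{|X|}$, with error $[O(C_\varepsilon u/N)+o(u)]\sum\chi$, where $C_\varepsilon$ does not depend on $N$. This turns $R_y(P_y)$ into $H(\zeta_y,P_y)$ and $1-\sigma_y\sigma_{y+1}$ into $1-\zeta_y^2$.

*Collecting the terms.* In $J\varphi'(m)-\varphi'(m)$, write differences of $m$ as sums of $s/\ell$. Then (7), (10) and (14) give

$$
\sum\chi\,|H(\zeta,P)-H(m,\varphi'(m))|\le Cu\sum\chi\big(|\zeta-m|+|s|+\varepsilon^{3/2}\big).\tag{17}
$$

In case $(+)$, Jensen's inequality gives

$$
P'^{\,2}\le(1+\gamma)J(\varphi''^2s^2)+Cu^2\varepsilon^3,\qquad J(\chi(1-\zeta^2))\le\chi(1-m^2+C\varepsilon).
$$

The second bound uses $J\zeta=\pi m=m+O(N/\ell)$. By the symmetry of $J$,

$$
\sum\chi P'^{\,2}(1-\zeta^2)\le(1+\gamma)\sum\chi\varphi''^2s^2(1-m^2+C\varepsilon)+Cu^2\varepsilon^3\sum\chi .
$$

Together with (13), the total coefficient of $\chi s^2$ is therefore at most

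$$
-\varepsilon^{-2}\varphi''\big[1-(1+\gamma)^2\varphi''(1-m^2+C\varepsilon)\big]\le-cu\varepsilon^{-2},
$$

by (8). In case $(-)$ this coefficient is at least $u\varepsilon^{-2}$.

The coefficient of $\chi(\zeta-m)^2$ is $\mp2u\varepsilon^{-1/2}$ in case $(\pm)$. In both cases the two quadratic terms absorb the linear terms of (17), at a cost $Cu\varepsilon^{1/2}\sum\chi$. Taking $N$ and then $\omega$ large proves (11) and (12).

If $\varphi$ depends on time and $\partial_t\varphi$ obeys the same derivative bounds, the construction also gives $\partial_tf=\partial_t\varphi(m)+o(u)$.

## IV. Relaxation to the absorbing state

### A. Blocks

Let $n=\lfloor L/(A\xi)\rfloor$ and $B=L/n$. We use the partition of unity

$$
\psi_b(x)=\sum_{i\in\mathbb Z}\psi(x/B-b+in),\qquad\psi(z)=\tfrac12\big[\tanh(z+\tfrac12)-\tanh(z-\tfrac12)\big],
$$

with $b\in\mathbb Z_n$. Since $|\psi'|\le2\psi$ and $|\psi''|\le C\psi$, every non-empty partial sum of the $\psi_b$ satisfies (10). Also $w_b=\sum_x\psi_b(x)=B+O(1)$.

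Take case $(+)$ with $\beta=1-\delta$ and $\varepsilon\le A^{-4}$. Define

$$
\Phi_b=\beta\sum\psi_bV(m)=\beta V(1)w_b\,y_b,\qquad\hat\Phi_b=\sum\psi_bf .
$$

The number $y_b\in[0,1]$ measures the order in block $b$. Its prefactor lies between $cA\omega$ and $CA\omega$, and $|\hat\Phi_b-\Phi_b|\le C\omega$.

Suppose $\delta\le y_b\le1-\delta$. A window of length $C_\delta B$ carries all but a fraction $\delta/2$ of $w_b$. It contains a site with $V(m)\ge\delta V(1)/2$ and a site with $V(m)\le(1-\delta/2)V(1)$. As $|\nabla m|\le C/\ell$, it also contains a site where $|m|$ is at least some $c_\delta$ away from both 0 and 1.

Over the next $\xi$ sites, $m$ either stays within $c_\delta/2$ of this value or moves further. Using the Cauchy–Schwarz inequality in the second case, we get in both cases, with a new $c_\delta$,

$$
\sum\psi_b\big[m^2(1-m^2)+\xi^2(\nabla m)^2\big]\ge c_\delta\xi .
$$

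So (9) and (11) imply, for every set $E$ of blocks,

$$
\mathcal H\Big(\sum_{b\in E}\hat\Phi_b\Big)\le\sum_{b\in E}\Big[\frac{C\omega}{A}-c_\delta\,\omega\,\mathbf 1\{\delta\le y_b\le1-\delta\}\Big].\tag{18}
$$

For any predictable set $E(t)$, the process

$$
\exp\Big\{\sum_b\int\mathbf 1\{b\in E(t)\}\,d\hat\Phi_b-\int\mathcal H\Big(\sum_{b\in E(t)}\hat\Phi_b\Big)dt\Big\}
$$

is a martingale of mean one. Take a time step $T\in[A^{3/2},2A^{3/2}]$, and include block $b\in E$ between stopping times $S_b\le S_b'\le T$. Let $t_b$ be the time that $y_b$ spends in $[\delta,1-\delta]$ during this interval. Then (18) gives, from every initial state,

$$
\Big\langle\exp\sum_{b\in E}\big[\Phi_b(S_b')-\Phi_b(S_b)+c_\delta\omega t_b\big]\Big\rangle\le e^{CA^{1/2}\omega|E|}.\tag{19}
$$

Say that there is a *failure* at $(b,j)$ if $y_b(jT)\le1-2\delta$ and $y_b((j+1)T)>2\delta$. During such a step one of three things happens.

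1. $y_b$ stays in $[\delta,1-\delta]$. We use the whole step in (19).
2. $y_b$ exceeds $1-\delta$. We stop when it first does so.
3. $y_b$ falls below $\delta$. We start when it first does so.

For large $A$, the bracket in (19) is at least $c\delta A\omega$ in each case. Sum over the $3^{|E|}$ assignments of cases and use the Markov property. For any fixed set $\mathcal F$ of space-time cells this gives

$$
{\rm Prob}(\text{failures at all cells of }\mathcal F)\le r^{|\mathcal F|},\qquad r=e^{-c\delta A\omega}.\tag{20}
$$

### B. Contours

We adapt the contour method of oriented percolation [12]. By itself (20) would lose the constant in the exponent, so we combine it with (19).

Fix a final step $k$. For $0\le j\le k$, call the cell $(b,j)$ *disordered* if $y_b(jT)\le2\delta$, and *ordered* if $y_b(jT)>1-2\delta$. Call it *live* if some $(b,i)$ with $0\le i\le j$ is disordered and no cell from $(b,i)$ to $(b,j)$ is ordered. Otherwise it is *dead*. Cells with $j<0$ or $j>k$ are declared live. Join $(b,j)$ to $(b,j+1)$ by a vertical edge and to $(b+1,j+1)$ by a diagonal edge.

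Suppose an edge leads from a live cell $(b,j)$, $j\ge0$, up to a dead cell $(b',j+1)$.

- If $(b,j)$ is not disordered, then $(b,j-1)$ is live, and there is a failure at $(b,j-1)$.
- If $(b,j)$ is disordered, then $(b',j)$ is not ordered, because $\psi_{b+1}\ge e^{-2}\psi_b$ implies $1-y_{b+1}\ge c(1-y_b)$. So there is a failure at $(b',j)$.

We charge the edge to this failure. No failure is charged more than four times.

Cross each edge between a live and a dead cell by a step of the dual lattice, with the live cell on its right. Call the step *forward* if the live cell is the lower one. The dual sites are the points $(b+\frac12,j)$. A forward step is $(1,1)$ across a vertical edge and $(0,-1)$ across a diagonal edge, and backward steps are the opposites.

As many steps enter each dual site as leave it, so the steps decompose into edge-disjoint closed contours. A path that ends at its initial height and advances by $d$ to the right has $2d$ more forward than backward steps. For a contour, the net number of forward crossings of vertical edges is the same in every column and equals its winding number. The winding numbers sum to zero, since each column begins and ends live. Hence either some contour has positive winding number, or all have winding number zero.

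*The antiferromagnetic initial state.* Here $|m|\le1/N$, so all cells of row 0 are disordered and every forward step is charged. We show that for $t\ge A^{3/2}$

$$
\Big\langle\exp\Big((1-\delta)\sum_xV(m_x(t))\Big)\Big\rangle\le C(1+t)\,e^{C\delta uL}.\tag{21}
$$

Write $t=kT$. Let $\Gamma$ be a positively winding contour if there is one. Otherwise let $\Gamma$ be the union of the contours that cross a vertical edge between rows $k$ and $k+1$. In both cases at least half of the steps of $\Gamma$ are forward.

If $\Gamma$ crosses column $b$ forward, choose such a crossing, between $(b,k_b-1)$ and $(b,k_b)$. The cell $(b,k_b)$ is then ordered. If there is no such crossing, then $(b,k)$ is live, since a backward crossing at the top would have to be compensated. In that case put $k_b=k$.

Let $j_b\le k_b$ be the last disordered row of column $b$ up to $k_b$. There are failures at $(b,j)$ for all $j_b\le j<k_b$, and

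$$
\Phi_b(kT)\le\Phi_b(k_bT)-\Phi_b(j_bT)+C\delta A\omega .\tag{22}
$$

A *record* consists of $\Gamma$, the failures charged to it, and the pairs $(j_b,k_b)$. Its size is $z=|\Gamma|+\sum_b(k_b-j_b)$. It lists at least $\max\big(|\Gamma|/8,\sum_b(k_b-j_b)\big)\ge z/9$ distinct failures.

There are at most $(k+2)C^{z+n}$ records of size $z$. Indeed, $\Gamma$ is anchored either at one of $k+2$ edges of column 0 or at a subset of the $n$ top edges. The rest of the record is fixed by $O(z+n)$ choices among boundedly many options.

We bound the contribution of one record to (21) in two ways. First use (22), and apply (19) at step $j$ to the set $\{b:j_b\le j<k_b\}$. Second, use $\Phi_b\le CA\omega$ and (20). The contribution is therefore at most

$$
\min\Big\{e^{C\delta A\omega n+CA^{1/2}\omega z},\ e^{CA\omega n}\,r^{z/9}\Big\}.
$$

If $C_1$ is a large enough constant, the second bound shows that the records with $z>C_1n/\delta$ contribute at most $k+2$ in total. For $A\ge\delta^{-4}$, the first bound shows that the other records contribute at most $(k+2)e^{C\delta A\omega n}$. Since $A\omega n\le uL$, this proves (21).

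*Recovery from one disordered block.* Now take any initial state in which $(0,0)$ is disordered, and let $k=4n$. We show that

$$
{\rm Prob}\Big(\sum_xm_x(4nT)^2\le C\delta L\Big)\ge\tfrac12 .\tag{23}
$$

Forward steps across the $2n$ bottom edges, between rows $-1$ and $0$, may now be uncharged.

A positively winding contour that avoids the bottom edges has length $i\ge2n$. By (20), one exists with probability at most $(k+2)\sum_{i\ge2n}C^ir^{i/8}$.

If a positively winding contour meets the bottom edges, cut it there. None of the removed steps crosses column 0. So one remaining piece has a positive net number of crossings of that column. This piece begins and ends at height 0 and advances to the right, so at least half of its steps are forward. If its length is $i$, it begins within distance $i$ of column 0. Such a piece exists with probability at most $\sum_{i\ge1}iC^ir^{i/8}$. For large $\omega$ the two sums total less than $1/4$.

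Suppose that no contour winds and that $(b,k)$ is not disordered. Then either there is a failure at $(b,k-1)$, or $(b,k)$ is dead. In the latter case a contour, of length $i$ say, crosses the edge above it. Half of its steps are forward. It meets the bottom edges only if $i\ge8n$, so it lists at least $i/16$ failures.

The probability of these events is at most $r+\sum_{i\ge1}C^ir^{i/16}\le\delta/4$. By Markov's inequality, with probability at least $1/2$ all but $\delta n$ cells of row $k$ are disordered. With (8) this gives (23).

### C. Paths to the ordered state

We next bound the probability of ordering from below. Fix a target $\mu_*\in[\varrho,1-\varrho]$ and put

$$
U(m)=V(m)+\varrho um,\qquad v(m)=\partial_pH(m,U'(m)).
$$

From (7) we have $\partial_pH(m,V')=m(1-m^2)$ and $\partial_p^2H\ge c(1-m^2)/u$. Hence $v\ge c\varrho(1-m^2)$ on $[0,1]$, and also $|v'|\le C$. The solution of $\dot\mu=v(\mu)$ with $\mu(0)=0$ reaches $\mu_*$ at a time $T_1\le C_\varrho$. Define

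$$
\varphi_t(m)=U(m)-u\,q(t)(m-\mu(t))^2,\qquad q(t)=q_1e^{(1+2\max|v'|)(T_1-t)},
$$

where $q_1$ is a large constant times $\varrho^{-2}$. This function falls under case $(-)$.

Write $d=m-\mu(t)$. Convexity in $p$ gives $H(m,U')\ge\varrho um(1-m^2)\ge-\varrho u|d|$. It also gives

$$
\partial_t\varphi_t+H(m,\varphi_t')\ge H(m,U')-u\dot qd^2-2uqd\,[v(m)-v(\mu)]\ge u(qd^2-\varrho|d|)\ge-\frac{u\varrho^2}{4q}.
$$

Note that $\int_0^{T_1}dt/q\le1$ and $\varphi_0(m)\ge-\varrho u-C_\varrho um^2$. Integrate (12) in time, with $\varepsilon$ small. For all initial states with $\sum m^2\le c_\varrho L$ this yields

$$
\Big\langle\exp\sum_x\varphi_{T_1}(m_x(T_1))\Big\rangle\ge e^{-4\varrho uL}.
$$

By concavity the exponent is at most $L\varphi_{T_1}(\bar\sigma)$. If $|\bar\sigma-\mu_*|\le\varrho$, this is at most $L[V(\mu_*)+C\varrho u]$. Otherwise it is at most $-5uL$, by the choice of $q_1$. For these initial states, therefore,

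$$
{\rm Prob}\big(|\bar\sigma(T_1)-\mu_*|\le\varrho\big)\ge e^{-LV(\mu_*)-C\varrho uL}.\tag{24}
$$

It remains to remove the last minority spins. Let $N_-$ be the number of down spins and $N_w$ the number of walls. Let $n_-$ and $n_+$ count the isolated down and up spins. For $a=(\lambda/D)^2$ and $F=a^{N_-}$ one finds exactly

$$
\frac{\mathcal LF}{F}=\frac D2N_w(a+a^{-1}-2)-(D-\lambda)\big[n_-(a^{-1}-1)+n_+(a-1)\big].
$$

Since $n_-\le N_w/2$, this is at least

$$
\frac{N_w}{2}\,\frac{1-a}{a}\,\big[D(1-a)-(D-\lambda)\big]=\frac{N_w}{2}\,\frac{1-a}{a}\,\frac{\lambda(D-\lambda)}{D}.
$$

Before absorption it thus exceeds some $c_0>0$ independent of $L$. So $e^{-c_0t}F$, stopped at $\tau$, is a submartingale, and $\langle e^{-c_0\tau}\rangle\ge a^{N_-}$.

Now $\ln(1/a)\le Cu$. From any state with $\bar\sigma\ge1-2\varrho$, absorption within a time of order $L$ therefore has probability at least $\frac12e^{-C\varrho uL}$. Combining this with (24) for $\mu_*=1-\varrho$ gives

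$$
{\rm Prob}(\tau\le C'L)\ge e^{-LV(1)-C\varrho uL}\qquad\text{if }\sum m^2\le c_\varrho L .\tag{25}
$$

Here and below, primed constants may depend on everything except $L$.

### D. Lifetime and magnetization

Choose $\delta\le\varrho$ so small that the bounds $C\delta L$ in this section are below $c_\varrho L$. For the antiferromagnetic initial state, (21) and Jensen's inequality give

$$
{\rm Prob}(|\bar\sigma(t)|\ge\mu)\le C(1+t)\,e^{-LV(\mu)+C\delta uL}.\tag{26}
$$

Taking $\mu=1$ shows that $\langle\tau\rangle\ge c\,e^{LV(1)-C\delta uL}$.

For the opposite bound, start from any non-empty state. A string of particles can be extended onto an adjacent empty site in two moves: its end particle hops onto that site and then branches. A window of any fixed length can thus be filled within unit time with probability at least $c'L^{-C'}$.

The spins alternate in this window. If the window is long enough and $\psi_0$ is centred on it, block 0 is disordered. We then apply (23) and (25). From every state,

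$$
{\rm Prob}(\tau\le C'L)\ge c'L^{-C'}e^{-LV(1)-C\varrho uL}.
$$

The Markov property now gives $\langle\tau\rangle\le C'L^{C'}e^{LV(1)+C\varrho uL}$. Since $V(1)\ge u/2$, the two bounds and Sec. II prove (4), after $\varrho$ is rescaled by a constant.

The upper bound on the probability in (5) is (26). For the lower bound with $\mu\le1-2\varrho$, note that (21) implies $\sum m^2\le C\delta L$ at time $t_L-T_1$, with probability tending to one. Then apply (24) with $\mu_*=\mu+\varrho$. For $\mu>1-2\varrho$, apply (25) at time zero. This proves (5).

## V. Final remarks

For fast diffusion, $u=\alpha/(\alpha+2\lambda)$. In terms of the density $\rho=u/(1+u)$,

$$
e^{V(1)}=\frac{(1-2\rho)^{(1-2\rho)/(2\rho)}}{(1-\rho)^{(1-\rho)/\rho}} .
$$

This is the base of the exponential found in Ref. [3] at $D=\infty$. The limits $L\to\infty$ and $D\to\infty$ therefore commute for the lifetime exponent. Likewise, the quadratic part $u\mu^2/2$ of the function in (5) matches the Gaussian magnetization law found there at $\alpha=\infty$. The inequality $(1-m^2)V''<1$ is what excludes a cheaper, spatially inhomogeneous route to absorption.

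The uniformity in $u$ gives more than this exchange of limits. For $\alpha\ll\lambda$ the lifetime is $\exp[(1+o(1))\alpha L/(4\lambda)]$ as soon as $\alpha D\gg\lambda^2$. Dually, for $D-\lambda\ll\lambda$ it is $\exp[(1+o(1))(D-\lambda)L/(4\lambda)]$ as soon as $\alpha(D-\lambda)\gg\lambda^2$. The formula thus applies at both ends of the phase diagram, arbitrarily close to the lines $\alpha=0$ and $D=\lambda$.

We have bounded the upper and lower limits of $L^{-1}\ln\langle\tau\rangle$, and have not shown that they coincide at fixed rates. The threshold $\Omega$ is not explicit, because (16) rests on a compactness argument. Our estimates are also not uniform when $\alpha/\lambda$ and $D/\lambda$ diverge together. There we expect the exponent to tend to $\ln2$, the value of $V(1)$ at $u=1$.
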